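\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dimH}{\dim_{H}}
\newcommand{\Dtri}{\Delta_{\mathrm{tri}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Mattila--Sj\"olin theorem for triangles above dimension $\frac{d+2}{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the congruence classes of triangles with vertices in a compact set $E\subset\R^d$, $d\ge3$, form a set with nonempty interior whenever $\dimH E>\frac{d+2}{2}$. The previous thresholds were $\frac23d+1$ for $d\ge4$ and $\frac{23}{8}$ for $d=3$. For $k$-simplices we obtain the threshold $\frac{d+k}{2}$. These results hold for every nondegenerate quadratic form, and in that generality the threshold for triangles is sharp in every even dimension. For the Euclidean form it is within $1$ of the optimal value. The main tool is a theorem on slicing by spheres that is valid for every radius.
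\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{Fa} proved that the distance set $\Delta(E)=\{|x-y|:x,y\in E\}$ of a compact set $E\subset\R^d$, $d\ge2$, has positive length when $\dimH E>\frac{d+1}{2}$, and that no threshold below $\frac d2$ is possible. A proof that $\frac d2$ suffices was recently announced in \cite{OAI}; see also \cite{BIY}. The same question can be asked about triangles, and more generally about $k$-simplices. Iosevich, Pham, Pham and Shen \cite{IPPS} showed that their congruence classes form a set of positive measure when $\dimH E>\frac{d+k}{2}$. For later improvements we refer to \cite{PSX} and its references.

It is more demanding to ask for an open set of configurations. Mattila and Sj\"olin \cite{MS} showed that $\Delta(E)$ contains an interval if $\dimH E>\frac{d+1}{2}$, and to our knowledge this threshold has not been lowered for general sets. For triangles, write $\alpha(x,z,y)$ for the angle at $z$ and put
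\[
\Dtri(E)=\big\{(|x-z|,|y-z|,\alpha(x,z,y)) : x,y,z\in E,\ x\ne z\ne y\big\}.
\]
Palsson and Romero Acosta \cite{PR1} proved that $\Dtri(E)$ has nonempty interior if $d\ge4$ and $\dimH E>\frac23d+1$. Greenleaf, Iosevich and Taylor \cite{GIT2} gave a second proof with the same threshold, and the case $d=3$ was treated in \cite{PR2} with threshold $\frac{23}{8}$. These appear to be the best results to date.

Call a measure $\mu$ \emph{$s$-Frostman} if $\mu(B(x,r))\le C_\mu r^s$ for all $x$ and $r>0$. Let $\delta(\mu)$ be the image of $\mu\times\mu\times\mu$ under the map that defines $\Dtri$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\ge3$ and let $E\subset\R^d$ be compact with $\dimH E>\frac{d+2}{2}$. Then $\Dtri(E)$ has nonempty interior. Moreover, if $\mu$ is a compactly supported $s$-Frostman probability measure with $s>\frac{d+2}{2}$, then $\delta(\mu)$ has a locally H\"older continuous density on $\mathcal T=(0,\infty)^2\times(0,\pi)$.
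\end{thm}

The method applies to simplices, and it does not need the quadratic form to be positive. For a quadratic form $Q$ on $\R^d$ let
\[
\Delta_k^Q(E)=\big\{(Q(x_i-x_j))_{0\le i<j\le k}:x_0,\dots,x_k\in E\big\}\subset\R^{k(k+1)/2}.
\]

\begin{thm}\label{thm:simplex}
Let $Q$ be a nondegenerate quadratic form on $\R^d$ and let $1\le k<d$. If $E\subset\R^d$ is compact and $\dimH E>\frac{d+k}{2}$, then $\Delta^Q_k(E)$ has nonempty interior.
\end{thm}

For the Euclidean form and $k\ge2$, the threshold in \cite{PR2} is $d-\frac{d-k}{4k}$ if $d<\frac{k(k+3)}{k-1}$, and $d-\frac1{k-1}$ otherwise. Theorem \ref{thm:simplex} improves on it for all $2\le k<d$.

We turn to sharpness. The following examples are derived from a theorem of M\'ath\'e \cite{Ma}.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(i)] For every $d\ge2$ there is a compact set $E\subset\R^d$ of dimension $\max\{2,\frac d2\}$ for which $\Dtri(E)$ has empty interior.
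\item[(ii)] If $d\ge4$ is even and $Q$ has signature $(\frac d2+1,\frac d2-1)$, there is a compact set $E\subset\R^d$ of dimension $\frac{d+2}{2}$ for which $\Delta_2^Q(E)$ has empty interior.
\end{enumerate}
\end{thm}

Thus Theorem \ref{thm:simplex} is optimal for triangles in every even dimension. In Minkowski space $\R^{3,1}$, for instance, the exact threshold is $3$. The plane has to be excluded from Theorem \ref{thm:main}, since there even full dimension is not enough.

We do not determine the exact threshold for the Euclidean form. It lies between $\max\{2,\frac d2\}$ and $\frac{d+2}{2}$, so the remaining gap is $\frac12$ for $d=3$ and $1$ for $d\ge4$. By (ii), any further progress in even dimensions must distinguish the Euclidean form from indefinite ones. Any threshold below $\frac{d+1}{2}$ would improve the Mattila--Sj\"olin theorem itself.

The continuity of the density also gives an incidence bound, which was obtained in \cite{PR1} for acute angles above dimension $\frac23d+1$.

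\begin{cor}\label{cor:inc}
Let $\mu$ be as in Theorem \ref{thm:main} and let $K\subset\mathcal T$ be compact. For $(t,r,\alpha)\in K$ and all sufficiently small $\ve>0$, the set of $(x,y,z)$ with
\[
t\le|x-z|\le t+\ve,\qquad r\le|y-z|\le r+\ve,\qquad \alpha\le\alpha(x,z,y)\le\alpha+\ve
\]
has $\mu\times\mu\times\mu$ measure at most $C_{\mu,K}\,\ve^3$.
\end{cor}

\subsection{Contributions of this work:}
The new ingredient is Proposition \ref{prop:slice}. It says that if $s>\frac{d+2}{2}$, then the slices of an $s$-Frostman measure $\mu$ by spheres of radius $t$, centered at $\mu$-typical points, have dimension at least $s-1$. Its point is that this holds for \emph{every} $t$, with uniform energy bounds.

Slicing theorems in the tradition of Marstrand and Mattila \cite{Mat}, including the nonlinear version of Orponen \cite{Or}, discard a null set of parameters $t$, so they do not yield interior points. The recent theorem of Greenleaf, Palsson, Pham and Psaromiligkos \cite{GPPP} gives slices of dimension close to $2s-d-1$ for a set of radii of positive measure. We obtain the uniform bound by showing that the average energy of the slices is controlled by its own square root.

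The other ingredients are known. Building a simplex one vertex at a time on spheres is a familiar device; see for instance \cite{IM}. Lemma \ref{lem:MS} is a quantitative form of the variable coefficient theorems of \cite{EIT,GIT1}. The use of isotropic subspaces in Theorem \ref{thm:sharp}(ii) is borrowed from finite fields \cite{HIKR,PSX}.

\subsection{Overview of result:}
Fix a vertex $z$ and the lengths of the two sides that meet there. The other two vertices then lie on spheres of dimension $d-1$, in slices of dimension $s-1$. The Mattila--Sj\"olin theorem applies to these slices when $s-1>\frac{(d-1)+1}{2}$, which is our hypothesis. There are two steps.
\begin{itemize}
\item \textbf{Step 1:} Near a noncollinear triple, the three squared side lengths have a bounded joint density, which is H\"older continuous in the side opposite to $z$.
\item \textbf{Step 2:} We let each vertex play the role of $z$ and add up the local pieces.
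\end{itemize}
Theorem \ref{thm:simplex} follows by repeating the slicing and applying the Baire category theorem.

\section{Proof of Theorem \ref{thm:main}}

All measures are finite, nonnegative, Borel and compactly supported. For $0<\gamma<n$, the energy of a measure $\sigma$ on $\R^n$ is
\[
I_\gamma(\sigma)=\iint|x-y|^{-\gamma}\df\sigma(x)\df\sigma(y)=c_{n,\gamma}\int|\widehat\sigma(\xi)|^2|\xi|^{\gamma-n}\df\xi .
\]
We use some standard facts, for which see \cite{Mat}. A compact set of dimension greater than $s$ carries an $s$-Frostman probability measure, and an $s$-Frostman measure vanishes on sets of dimension less than $s$. The energy is lower semicontinuous under weak convergence. If $\sigma\ne0$ and $I_\gamma(\sigma)<\infty$, then $\dimH\supp\sigma\ge\gamma$. Finally, if $\mu$ is $s$-Frostman and $\gamma<s$, then $\sup_x\int|x-y|^{-\gamma}\df\mu(y)\lesssim C_\mu$, so by Cauchy--Schwarz
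\begin{equation}\label{eq:schur}
I_\gamma(g\mu)\lesssim C_\mu\int g^2\df\mu\qquad(g\ge0).
\end{equation}
The implied constant depends only on $s$, $\gamma$ and a bound for the diameter of $\supp\mu$.

For a smooth real function $\phi(x,y)$ on an open subset of $\R^n\times\R^n$, let
\[
J\phi=\det\begin{pmatrix}0&(\nabla_y\phi)^T\\ \nabla_x\phi&\partial_x\partial_y\phi\end{pmatrix}
\]
be its rotational curvature. The next lemma is proved in Section \ref{sec:MS}.

\begin{lem}\label{lem:MS}
Let $U,V\subset\R^n$ be open balls, and let $\phi\in C^\infty(U\times V)$ have bounded derivatives of all orders and satisfy $|J\phi|\ge c>0$. Let $0<\gamma_1,\gamma_2<n$ with $\gamma_1+\gamma_2>n+1$. Suppose that $\sigma_1,\sigma_2$ are supported in the closed balls concentric with $U,V$ and of half their radii, and that $I_{\gamma_i}(\sigma_i)<\infty$. Then the image of $\sigma_1\times\sigma_2$ under $\phi$ has a density $\rho$ with
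\[
\|\rho\|_{C^\eta(\R)}\le C\,I_{\gamma_1}(\sigma_1)^{1/2}I_{\gamma_2}(\sigma_2)^{1/2}.
\]
Here $\eta\in(0,1)$ depends only on $n,\gamma_1,\gamma_2$. The constant $C$ depends only on these numbers, on $U,V,c$, and on bounds for finitely many derivatives of $\phi$.
\end{lem}

The $C^\eta$ norm includes the supremum norm. Our main estimate, proved in Section \ref{sec:slice}, is as follows.

\begin{prop}\label{prop:slice}
Let $\phi(z,x)$ be smooth near $(p,q)\in\R^n\times\R^n$ with $J\phi(p,q)\ne0$. The following holds for all sufficiently small $\kappa>0$. Let $\nu$ and $\mu$ be $s$-Frostman probability measures supported in $B(p,\kappa)$ and $B(q,\kappa)$, and let $\frac n2<\gamma<s-1$. Then there is a Borel family of measures $\mu_{z,t}$, indexed by $z\in B(p,\kappa)$ and $t\in\R$, such that
\begin{enumerate}
\item[(i)] $\mu_{z,t}$ is supported in $\{x\in\supp\mu:\phi(z,x)=t\}$, and $\mu=\int\mu_{z,t}\df t$ for $\nu$-almost every $z$;
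\item[(ii)] the masses $m(z,t)=\mu_{z,t}(\R^n)$ define a continuous map $t\mapsto m(\cdot,t)$ from $\R$ to $L^2(\nu)$;
\item[(iii)] $\displaystyle\sup_{t\in\R}\int I_\gamma(\mu_{z,t})\df\nu(z)<\infty$.
\end{enumerate}
\end{prop}

We also need a curvature condition that is inherited by slices. Let $M_0,\dots,M_k$ be smooth $n$-manifolds, let $\phi_{ij}:M_i\times M_j\to\R$ be smooth for $0\le i<j\le k$, and write $\Phi=(\phi_{ij}(x_i,x_j))_{i<j}$. At a point $p=(p_0,\dots,p_k)$, and for $i<j$, consider the two families of $i+1$ covectors
\begin{equation}\label{eq:cov}
\{d_{x_i}\phi_{li}:l<i\}\cup\{d_{x_i}\phi_{ij}\}\qquad\text{and}\qquad\{d_{x_j}\phi_{lj}:l\le i\}.
\end{equation}
Denote their common kernels by $T_{ij}\subset T_{p_i}M_i$ and $T_{ij}'\subset T_{p_j}M_j$. We say that $\Phi$ is \emph{nondegenerate at $p$} if, for all $i<j$, each of the two families is linearly independent and the mixed Hessian $d_{x_i}d_{x_j}\phi_{ij}$ is a nondegenerate pairing on $T_{ij}\times T'_{ij}$.

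In coordinates, this says that the mixed Hessian bordered by the covectors \eqref{eq:cov} has nonzero determinant. Hence the condition is open, and for $i=0$ it reads $J\phi_{0j}\ne0$.

\begin{lem}\label{lem:nondeg}
\begin{enumerate}
\item[(a)] Let $k\ge2$ and let $\Phi$ be nondegenerate at $p$. For $i\ge1$, the set $M_i'=\{x:\phi_{0i}(p_0,x)=\phi_{0i}(p_0,p_i)\}$ is a hypersurface near $p_i$, and the restriction of $(\phi_{ij})_{1\le i<j\le k}$ to $M_1'\times\dots\times M_k'$ is nondegenerate at $(p_1,\dots,p_k)$.
\item[(b)] Let $\phi_{ij}=Q(x_i-x_j)$, where $Q$ is a nondegenerate quadratic form on $\R^d$. If every face of the simplex $p$ of dimension $1,\dots,k$ has nonzero Gram determinant with respect to $Q$, then $\Phi$ is nondegenerate at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The tangent space of $M_i'$ at $p_i$ is $\ker d_{x_i}\phi_{0i}$. For $1\le i<j$, restriction therefore removes the covector with $l=0$ from each family in \eqref{eq:cov} and leaves the others independent. It changes neither the spaces $T_{ij},T_{ij}'$ nor the pairing between them.

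(b) Let $b$ be the symmetric bilinear form of $Q$, and let $W$ be spanned by the edges of the face $\{p_0,\dots,p_i,p_j\}$. Then $\dim W=i+1$ and $b$ is nondegenerate on $W$, hence also on $W^\perp$. Both families in \eqref{eq:cov} span $\{b(w,\cdot):w\in W\}$. So $T_{ij}=T_{ij}'=W^\perp$, and the mixed Hessian is $-2b$.
\end{proof}

\subsection{Proof of Step 1:}
Let $s>\frac{d+2}{2}$ and fix $\gamma$ with $\frac d2<\gamma<s-1$. Since $s\le d$, we have $\gamma<d-1$. Let $\phi_{ij}=|x_i-x_j|^2$ and $\Phi=(\phi_{01},\phi_{02},\phi_{12})$. Fix a noncollinear triple $p=(p_0,p_1,p_2)$. By Lemma \ref{lem:nondeg}(b), $\Phi$ is nondegenerate at $p$.

Let $\mu_0,\mu_1,\mu_2$ be $s$-Frostman probability measures with $\supp\mu_i\subset B(p_i,\kappa)$. We claim that if $\kappa$ is small enough in terms of $p$, then the image of $\mu_0\times\mu_1\times\mu_2$ under $\Phi$ has a bounded density $\rho$ with
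\begin{equation}\label{eq:holder3}
\|\rho(\cdot+he_3)-\rho\|_{L^\infty(\R^3)}\lesssim|h|^\eta\qquad(h\in\R),
\end{equation}
where $\eta>0$ depends only on $d$ and $\gamma$.

For $i=1,2$, apply Proposition \ref{prop:slice} to $\phi_{0i}$, $\mu_0$ and $\mu_i$, and call the slices $\mu_{i,z,t_i}$. By the implicit function theorem there are a coordinate projection $P_i:\R^d\to\R^{d-1}$ and a smooth map $X_i$ such that, near $(p_0,p_i)$, the level set $\{x:\phi_{0i}(z,x)=t_i\}$ is the graph $\{X_i(z,t_i,v)\}$, with $P_iX_i(z,t_i,v)=v$. Put
\[
\widetilde\phi_{z,t_1,t_2}(v,w)=\phi_{12}\big(X_1(z,t_1,v),X_2(z,t_2,w)\big).
\]
By Lemma \ref{lem:nondeg}(a), this function has nonzero rotational curvature at the values of $z,t_1,t_2,v,w$ that correspond to $p$. By continuity it satisfies the hypotheses of Lemma \ref{lem:MS} on fixed balls in $\R^{d-1}$, uniformly for $(z,t_1,t_2)$ near these values.

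If $\kappa$ is small, this covers all parameters for which both slices are nonzero, and the projections of the slices under $P_i$ are supported in the required half balls. Since $X_i$ is uniformly Lipschitz in $v$, projecting increases the energy by at most a constant factor. As $2\gamma>(d-1)+1$, Lemma \ref{lem:MS} applies in dimension $d-1$. It shows that whenever both slices have finite energy, the image of $\mu_{1,z,t_1}\times\mu_{2,z,t_2}$ under $\phi_{12}$ has a density $\rho_{z,t_1,t_2}$ with
\[
\|\rho_{z,t_1,t_2}\|_{C^\eta(\R)}\lesssim I_\gamma(\mu_{1,z,t_1})^{1/2}I_\gamma(\mu_{2,z,t_2})^{1/2}.
\]
For each $(t_1,t_2)$ this is the case for $\mu_0$-almost every $z$. Define
\[
\rho(t_1,t_2,t_3)=\int\rho_{z,t_1,t_2}(t_3)\df\mu_0(z).
\]
Cauchy--Schwarz and Proposition \ref{prop:slice}(iii) give $\sup_{t_1,t_2}\|\rho(t_1,t_2,\cdot)\|_{C^\eta(\R)}<\infty$. By Proposition \ref{prop:slice}(i), for every Borel function $F\ge0$,
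\begin{align*}
&\int F\circ\Phi\df(\mu_0\times\mu_1\times\mu_2)\\
&\qquad=\int\!\!\iint\Big(\iint F\big(t_1,t_2,\phi_{12}(x,y)\big)\df\mu_{1,z,t_1}(x)\df\mu_{2,z,t_2}(y)\Big)\df t_1\df t_2\df\mu_0(z),
\end{align*}
and the right side equals $\int_{\R^3}F\rho$. This proves the claim.

\subsection{Proof of Step 2:}
The hypotheses of Step 1 are symmetric in the three vertices. After decreasing $\kappa$, we therefore have \eqref{eq:holder3} with $e_1$ or $e_2$ in place of $e_3$ as well. Hence $\|\rho(\cdot+h)-\rho\|_{L^\infty}\lesssim|h|^\eta$ for all $h\in\R^3$. The mollifications of $\rho$ then converge uniformly and are bounded in $C^\eta$, so $\rho$ agrees almost everywhere with a function in $C^\eta(\R^3)$.

Now let $\mu$ be as in the theorem. The map $(t,r,\alpha)\mapsto(t^2,r^2,t^2+r^2-2tr\cos\alpha)$ is a diffeomorphism from $\mathcal T$ onto the open set $\Omega$ of squared side lengths of noncollinear triples. So it suffices to study the measure $\Phi_*(\mu^3)$ on $\Omega$.

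Let $K\subset\Omega$ be compact. The set $\Phi^{-1}(K)\cap(\supp\mu)^3$ is compact and consists of noncollinear triples. Cover it by finitely many of the products $\prod_iB(p_i,\kappa)$ obtained above. Partition $\supp\mu$ into finitely many Borel sets of small diameter. By the Lebesgue number lemma, each product of three of these sets either misses $\Phi^{-1}(K)$ or has its closure inside a member of the cover. Normalized restrictions of $\mu$ are again $s$-Frostman. Thus $\Phi_*(\mu^3)$ agrees on $K$ with a finite sum of measures having $C^\eta$ densities, which proves the second assertion of the theorem.

If $\dimH E>\frac{d+2}{2}$, choose such a measure $\mu$ supported on $E$. Since $s>1$, lines are $\mu$-null, so $\Phi_*(\mu^3)(\Omega)=1$. The density is therefore positive on a nonempty open subset of $\Omega$. This subset lies in the support of $\Phi_*(\mu^3)$, and hence in the compact set $\Phi(E^3)$. It follows that $\Dtri(E)$ has nonempty interior.\qed

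\section{Proof of Proposition \ref{prop:slice}}\label{sec:slice}

Note that $\gamma+1<s\le n$. Implied constants in this section may depend on $\phi,\kappa,s,\gamma,C_\mu,C_\nu$, but never on $\ve,t,r$ or the points involved.

\subsection{A family of phases:}
For $x\in B(q,\kappa)$ and $0<r\le1$, define on $B(p,2\kappa)\times B(0,4\kappa)$
\begin{align*}
\Psi_{x,r}(z,u)&=\phi(z,x)+\frac{\phi(z,x+ru)-\phi(z,x)}{r}\\
&=\phi(z,x)+\int_0^1\nabla_x\phi(z,x+\theta ru)\cdot u\df\theta .
\end{align*}
The second expression shows that all derivatives of $\Psi_{x,r}$ are bounded uniformly in $x$ and $r$. Moreover,
\begin{gather*}
\nabla_u\Psi_{x,r}=\nabla_x\phi(z,x+ru),\qquad
\partial_z\partial_u\Psi_{x,r}=\partial_z\partial_x\phi(z,x+ru),\\
\nabla_z\Psi_{x,r}=\nabla_z\phi(z,x)+O(|u|).
\end{gather*}
Hence $J\Psi_{x,r}=J\phi(p,q)+O(\kappa)$, where this last error term depends only on $\phi$.

Take $\kappa$ so small that $|J\Psi_{x,r}|\ge\frac12|J\phi(p,q)|$ for all $x$ and $r$. We also require the same bound for the analogous family in which the two variables of $\phi$ are exchanged, and for $\phi$ itself on $B(p,2\kappa)\times B(q,2\kappa)$. Lemma \ref{lem:MS} then applies uniformly to all of these functions.

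\subsection{The energy bound:}
For $0<\ve\le1$ and $t\in\R$, define the approximate slices
\[
\mu^\ve_{z,t}=\frac1{2\ve}\,\mu\big|_{\{x:\,|\phi(z,x)-t|\le\ve\}},\qquad
\nu^\ve_{x,t}=\frac1{2\ve}\,\nu\big|_{\{z:\,|\phi(z,x)-t|\le\ve\}},
\]
and their average energies
\[
X=\int I_\gamma(\mu^\ve_{z,t})\df\nu(z),\qquad Y=\int I_\gamma(\nu^\ve_{x,t})\df\mu(x).
\]
Both are finite, since $X\le\ve^{-2}I_\gamma(\mu)$ and $Y\le\ve^{-2}I_\gamma(\nu)$. We will bound them independently of $\ve$ and $t$.

By Fubini's theorem, $X=\int H(x)\df\mu(x)$, where
\[
H(x)=\frac1{2\ve}\iint|x-x'|^{-\gamma}\,\mathbf 1_{\{|\phi(z,x')-t|\le\ve\}}\df\nu^\ve_{x,t}(z)\df\mu(x').
\]
Fix $x\in\supp\mu$. As $\mu$ has no atoms, we can split the integral in $x'$ into the regions $\kappa r\le|x'-x|<2\kappa r$, where $r=2^{-j}$ and $j\ge0$. Let $\mu^{x,r}$ be the image of $\mu|_{B(x,2\kappa r)}$ under $x'\mapsto u=(x'-x)/r$. This measure is supported in $\overline B(0,2\kappa)$ and is $s$-Frostman with constant $C_\mu r^s$. By \eqref{eq:schur},
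\[
I_{\gamma+1}(\mu^{x,r})\lesssim r^{2s}.
\]

In the integral defining $H(x)$, both $\phi(z,x)$ and $\phi(z,x')$ are within $\ve$ of $t$. Writing $x'=x+ru$, we obtain
\[
|\Psi_{x,r}(z,u)-t|\le\ve+\frac{2\ve}{r}\le\frac{3\ve}{r}.
\]
Since $\gamma+(\gamma+1)>n+1$, the supremum bound in Lemma \ref{lem:MS} gives
\[
(\nu^\ve_{x,t}\times\mu^{x,r})\Big\{|\Psi_{x,r}-t|\le\frac{3\ve}{r}\Big\}\lesssim\frac{\ve}{r}\,I_\gamma(\nu^\ve_{x,t})^{1/2}\,r^s .
\]
Summing over the regions and using $\gamma<s-1$, we find
\[
H(x)\lesssim\sum_{j\ge0}2^{-j(s-1-\gamma)}\,I_\gamma(\nu^\ve_{x,t})^{1/2}\lesssim I_\gamma(\nu^\ve_{x,t})^{1/2}.
\]
Integrating in $x$ and applying Cauchy--Schwarz yields $X\le C_0Y^{1/2}$, with $C_0$ independent of $\ve$ and $t$. The hypotheses are symmetric in $\mu$ and $\nu$, so after enlarging $C_0$ we also have $Y\le C_0X^{1/2}$. Because $X$ and $Y$ are finite,
\begin{equation}\label{eq:energy}
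\max\{X,Y\}\le C_0^2 .
\end{equation}

\subsection{Passing to the limit:}
For continuous $h\ge0$ on $\supp\mu$, put $m_h^\ve(z,t)=\int h\df\mu^\ve_{z,t}$. Let $g\in L^2(\nu)$ be nonnegative. Apply Lemma \ref{lem:MS} with $\gamma_1=\gamma_2=\gamma+1$, and then \eqref{eq:schur}. We find that the image of $g\nu\times h\mu$ under $\phi$ has a density whose $C^\eta$ norm is $\lesssim\|g\|_{L^2(\nu)}\|h\|_\infty$, for some $\eta>0$. The average of this density over $[t-\ve,t+\ve]$ is $\int g(z)m_h^\ve(z,t)\df\nu(z)$. By duality,
\begin{equation}\label{eq:cauchy}
\|m^\ve_h(\cdot,t)-m^{\ve'}_h(\cdot,t')\|_{L^2(\nu)}\lesssim\|h\|_\infty\,(\ve+\ve'+|t-t'|)^\eta .
\end{equation}

Let $\ve\to0$ through the values $2^{-j}$. By \eqref{eq:cauchy} the successive differences are summable. So $m_h^\ve(\cdot,t)$ converges in $L^2(\nu)$, uniformly in $t$, and for each $t$ it converges $\nu$-almost everywhere. Let $h$ run through a countable family that contains $1$ and spans a dense subspace of $C(\supp\mu)$. It follows that, for each $t$, the measures $\mu^\ve_{z,t}$ converge weakly for $\nu$-almost every $z$. Let $\mu_{z,t}$ be the limit on the Borel set of pairs $(z,t)$ where it exists, and let $\mu_{z,t}=0$ elsewhere.

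The statement about supports is clear, and (ii) follows from \eqref{eq:cauchy} with $h=1$. Part (iii) follows from \eqref{eq:energy}, lower semicontinuity and Fatou's lemma.

Finally, $\int m_h^\ve(z,t)\df t=\int h\df\mu$ for every $z$ and $\ve$. The functions $m_h^\ve$ vanish for $t$ outside a fixed bounded interval, so they converge in $L^1(\nu\times\mathrm dt)$. Hence $\iint h\df\mu_{z,t}\df t=\int h\df\mu$ for $\nu$-almost every $z$ and every $h$ in the family. This completes the proof of (i).\qed

\section{Proof of Theorem \ref{thm:simplex}}

Slices lie on hypersurfaces, so we prove a statement on manifolds that is suited to induction.

\begin{prop}\label{prop:general}
Let $1\le k<n$, let $M_0,\dots,M_k$ be smooth $n$-manifolds, and let $E_i\subset M_i$ be compact with $\dimH E_i>\frac{n+k}{2}$. If $\Phi=(\phi_{ij})$ is nondegenerate at every point of $E_0\times\dots\times E_k$, then $\Delta=\Phi(E_0\times\dots\times E_k)$ has nonempty interior.
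\end{prop}

\begin{proof}
Choose $s$ with $\frac{n+k}{2}<s<\min_i\dimH E_i$. By compactness there is a point $p_i\in E_i$ all of whose neighborhoods meet $E_i$ in a set of dimension greater than $s$. Passing to charts and to subsets of the $E_i$, we may assume that each $M_i$ is a ball in $\R^n$ centered at $p_i$, and that $\Phi$ is nondegenerate on $M_0\times\dots\times M_k$. Take $\kappa$ small, and let $\mu_i$ be an $s$-Frostman probability measure supported in $E_i\cap B(p_i,\kappa)$.

Suppose first that $k=1$. Lemma \ref{lem:MS}, with $\frac{n+1}{2}<\gamma_1=\gamma_2<s$, shows that the image of $\mu_0\times\mu_1$ is a probability measure on the compact set $\Delta$ with a continuous density. So $\Delta$ contains an interval.

Now let $k\ge2$, and assume the proposition for $k-1$ in dimension $n-1$. Fix $\gamma$ with
\[
\frac{(n-1)+(k-1)}{2}<\gamma<s-1 .
\]
In particular $\gamma>\frac n2$. For $1\le i\le k$, apply Proposition \ref{prop:slice} to $\phi_{0i},\mu_0,\mu_i$, obtaining slices $\mu_{i,z,t_i}$ of mass $m_i(z,t_i)$. By part (ii) of that proposition, the function
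\[
G(t)=\int\min_{1\le i\le k}m_i(z,t_i)\df\mu_0(z),\qquad t=(t_1,\dots,t_k)\in\R^k,
\]
is continuous. By part (i), $\int_{\R^k}\prod_im_i(z,t_i)\df t=1$ for $\mu_0$-almost every $z$. Hence $G$ is not identically zero, and $O=\{G>0\}$ is a nonempty open set.

Fix any $t\in O$. By part (iii) there is a point $z\in E_0$ for which all $k$ slices $\mu_{i,z,t_i}$ are nonzero and have finite $\gamma$-energy. Their supports are compact subsets of $E_i$ of dimension at least $\gamma$, and they lie in the $(n-1)$-manifolds $\{x\in M_i:\phi_{0i}(z,x)=t_i\}$. By Lemma \ref{lem:nondeg}(a), the induction hypothesis applies to them. Therefore the fiber
\[
\{t'\in\R^{k(k-1)/2}:(t,t')\in\Delta\}
\]
has nonempty interior for every $t\in O$.

For each open ball $D\subset\R^{k(k-1)/2}$ with rational center and radius, the set $O_D=\{t:\{t\}\times D\subset\Delta\}$ is closed, because $\Delta$ is compact. We have shown that these countably many sets cover $O$. By the Baire category theorem some $O_D$ has nonempty interior, and $O_D\times D\subset\Delta$.
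\end{proof}

It remains to find one nondegenerate simplex. For the Euclidean form any affinely independent points will do. In general we use the next lemma, proved in Section \ref{sec:exist}.

\begin{lem}\label{lem:exist}
Let $Q$ be a nondegenerate quadratic form on $\R^d$, and let $\mu$ be an $s$-Frostman probability measure with $s>\frac{d+k}{2}$. Then there are $p_0,\dots,p_k\in\supp\mu$ such that every face of this simplex of dimension $1,\dots,k$ has nonzero Gram determinant with respect to $Q$.
\end{lem}

To prove Theorem \ref{thm:simplex}, take such a measure $\mu$ on $E$ and such points $p_i$. Put $E_i=E\cap\overline B(p_i,\kappa)$. Then $\mu(E_i)>0$, so $\dimH E_i\ge s$. For small $\kappa$, Lemma \ref{lem:nondeg}(b) shows that $(Q(x_i-x_j))_{i<j}$ is nondegenerate on $E_0\times\dots\times E_k$. Proposition \ref{prop:general} now applies.\qed

\section{Proof of Lemma \ref{lem:MS}}\label{sec:MS}

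The argument is standard, and we include it for the uniformity of the constants. We use H\"ormander's theorem \cite[Chapter IX, \S1.1]{St}: if $a\in C_c^\infty(\R^m\times\R^m)$, and $\Theta$ is real and smooth with $|\det\partial_X\partial_Y\Theta|\ge c'>0$ on $\supp a$, then the operator with kernel $e^{i\lambda\Theta(X,Y)}a(X,Y)$ has norm at most $C\lambda^{-m/2}$ on $L^2(\R^m)$. The constant depends only on $c'$, the size of the support, and finitely many derivatives of $a$ and $\Theta$.

Let $\psi\in C_c^\infty(U\times V)$, and let $\beta$ be smooth and supported in $\{\frac12\le|\tau|\le2\}$. For $t\in\R$ and $\lambda\ge1$ put
\begin{equation}\label{eq:K}
K(x,y)=\psi(x,y)\int e^{2\pi i\tau(t-\phi(x,y))}\beta(\tau/\lambda)\df\tau .
\end{equation}
We first show that, uniformly in $t$,
\begin{equation}\label{eq:L2}
\|K\|_{L^2(\R^n)\to L^2(\R^n)}\lesssim\lambda^{-(n-1)/2}.
\end{equation}

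Where $|t-\phi|$ is bounded below, the kernel is $O(\lambda^{-N})$ for every $N$. After inserting a smooth cutoff in $t-\phi$, we may thus assume that $|t-\phi|$ is smaller on $\supp\psi$ than any constant we fix. Fix a nonzero $a_0\in C_c^\infty((1,2))$, and apply H\"ormander's theorem with $X=(x_0,x)$, $Y=(y_0,y)$ in $\R^{n+1}$ and
\[
\Theta=2\pi x_0y_0\,(t-\phi(x,y)),\qquad a=a_0(x_0)\beta(x_0y_0)\psi(x,y).
\]
On $\supp a$ we have $\frac14\le|y_0|\le2$ and
\[
|\det\partial_X\partial_Y\Theta|=(2\pi)^{n+1}|x_0y_0|^n\,\big|J\phi+(\phi-t)\det\partial_x\partial_y\phi\big|\gtrsim1 .
\]
The operator with kernel $e^{i\lambda\Theta}a$ sends $\mathbf 1_{[-2,2]}(y_0)f(y)$ to $a_0(x_0)(\lambda x_0)^{-1}\int K(x,y)f(y)\df y$, as one sees by substituting $\tau=\lambda x_0y_0$. Its norm is $\lesssim\lambda^{-(n+1)/2}$, and \eqref{eq:L2} follows.

Next let $L=(1-\lambda^{-2}\Delta)^n$, where $\Delta$ is here the Laplacian, and put $f_i=L^{-1}\sigma_i$. Then
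\[
\|f_i\|_2^2=\int\big(1+4\pi^2\lambda^{-2}|\xi|^2\big)^{-2n}|\widehat{\sigma_i}(\xi)|^2\df\xi\lesssim\lambda^{n-\gamma_i}I_{\gamma_i}(\sigma_i).
\]
The function $L_xL_yK$ is a sum of boundedly many kernels of the form \eqref{eq:K}. In each of them, $\beta$ is replaced by some $\tau^j\beta(\tau)$, and $\psi$ is replaced by a nonpositive power of $\lambda$ times a product of derivatives of $\psi$ and $\phi$. So \eqref{eq:L2} applies to each, and
\begin{align*}
\Big|\iint K\df\sigma_1\df\sigma_2\Big|&=\Big|\iint(L_xL_yK)(x,y)f_1(x)f_2(y)\df x\df y\Big|\\
&\lesssim\lambda^{(n+1-\gamma_1-\gamma_2)/2}\,I_{\gamma_1}(\sigma_1)^{1/2}I_{\gamma_2}(\sigma_2)^{1/2}.
\end{align*}

Now take $\psi=1$ on the product of the two half balls, and let $\beta$ generate a dyadic partition of unity. Then $\iint K\df\sigma_1\df\sigma_2$ is the value at $t$ of the Littlewood--Paley piece of $\phi_*(\sigma_1\times\sigma_2)$ at frequency $\lambda$. By Bernstein's inequality, the $C^\eta$ norm of this piece is at most a constant times $\lambda^\eta$ times its supremum. The sum over dyadic $\lambda\ge1$ converges if $\eta<\min\{1,\frac12(\gamma_1+\gamma_2-n-1)\}$. The low frequency piece is controlled by the product of the masses, and $\sigma_i(\R^n)\lesssim I_{\gamma_i}(\sigma_i)^{1/2}$ because the supports are bounded.\qed

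\section{Proof of Lemma \ref{lem:exist}}\label{sec:exist}

Let $m$ be the least dimension of a connected real analytic submanifold $Z\subset\R^d$ with $\mu(Z)>0$, and fix such a $Z$. Since $Z=\R^d$ is allowed, $m$ exists, and $m\ge s$.

Let $f$ be a polynomial that does not vanish identically on $Z$. At each zero of $f|_Z$, some derivative of $f|_Z$ in local analytic coordinates vanishes and has nonzero gradient. The zero set is therefore covered by countably many analytic submanifolds of dimension $m-1$, and so it is $\mu$-null. By Fubini's theorem and induction on the number of variables, a polynomial that does not vanish identically on $Z^{k+1}$ is nonzero almost everywhere for $(\mu|_Z)^{k+1}$.

It thus suffices to show that the product $P$ of the Gram determinants of all the faces does not vanish identically on $Z^{k+1}$. Let $T$ be the tangent space of $Z$ at a point $q$. The radical of $Q|_T$ is $T\cap T^\perp$, which has dimension at most $d-m$. So $Q|_T$ has rank at least $2m-d>k$, and $T$ contains $k$ mutually orthogonal vectors on which $Q$ is nonzero. Each factor of $P$ is therefore a nonzero polynomial on $T^{k+1}$, and hence so is $P$.

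Choose $v_0,\dots,v_k\in T$ with $P(v_0,\dots,v_k)\ne0$, and curves $c_i(\tau)=q+\tau v_i+O(\tau^2)$ in $Z$. As $P$ is translation invariant and homogeneous, $P(c_0(\tau),\dots,c_k(\tau))\ne0$ for small $\tau>0$.\qed

\section{Proof of Theorem \ref{thm:sharp}}

We use the main theorem of M\'ath\'e \cite{Ma}. Suppose we are given countably many nonzero polynomials $P_j:(\R^n)^{m_j}\to\R$ with rational coefficients and degree at most $\ell$. Then there is a compact set $A\subset\R^n$ of dimension $n/\ell$ such that $P_j(x_1,\dots,x_{m_j})\ne0$ for every $j$ and all distinct $x_1,\dots,x_{m_j}\in A$.

Identify $\R^2$ with $\mathbb C$, and apply this to the linear polynomials
\[
\operatorname{Re}\big((x-z)-\zeta(y-z)\big),\qquad\zeta\in\mathbb Q(i)\setminus\R .
\]
We obtain a compact set $A\subset\R^2$ of dimension $2$. The set $\Dtri(A)$ contains no $(t,r,\alpha)\in\mathcal T$ with $\frac tre^{i\alpha}\in\mathbb Q(i)$. Such triples are dense in $\mathcal T$, so $\Dtri(A)$ has empty interior. Consequently the set of squared side lengths determined by $A$ has empty interior too.

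For (i), the set $A\times\{0\}\subset\R^d$ gives dimension $2$. M\'ath\'e's theorem for the polynomials $|x-z|^2-c$, with $c$ a positive rational, gives a set of dimension $\frac d2$ that omits a dense set of side lengths.

For (ii), write $d=2m+2$ and choose linear coordinates $(a,v,w)\in\R^2\times\R^m\times\R^m$ in which $Q=|a|^2+v\cdot w$. The set $E=A\times[0,1]^m\times\{0\}$ has dimension $2+m=\frac{d+2}{2}$. For two points of $E$, the value of $Q$ on their difference is the squared distance between their components in $A$. Hence $\Delta_2^Q(E)$ is the set of squared side lengths determined by $A$, which has empty interior.\qed

\section{Proof of Corollary \ref{cor:inc}}

For small $\ve$, all the boxes $[t,t+\ve]\times[r,r+\ve]\times[\alpha,\alpha+\ve]$ with $(t,r,\alpha)\in K$ lie in one compact subset of $\mathcal T$. By Theorem \ref{thm:main} the density of $\delta(\mu)$ is bounded there, and each box has volume $\ve^3$.\qed

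\end{document}
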